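# An elementary proof of the Browning–Heath-Brown bound for quadric surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the uniform bound of Browning and Heath-Brown for the number of rational points of bounded height on a smooth quadric surface, with a better dependence on the coefficients. Points on a plane section are counted by a spacing argument on a circle. No determinant-method estimate, exponential sum or sieve theorem is quoted.

## 1. Introduction

Let $Q(x)=x^TMx$, where $M$ is a symmetric $4\times4$ integer matrix with $\Delta=\det M\ne0$. (A form with odd cross coefficients is first doubled, which does not change its zeros.) Write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the Euclidean norm. Let $N(B)$ count the primitive $x\in\mathbb Z^4$ with $Q(x)=0$ and $|x|\le B$.

Let $H$ be the operator norm of $M$, which is comparable to the height of $Q$. Let $\chi(p)=(\frac{\Delta}{p})$; the value of $\chi(2)$ affects only constants. Put

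$$
\kappa=\frac{H^4}{|\Delta|}\ge1,\qquad D=\prod_{p^v\|\Delta,\ v\ge2}p^v,\qquad \varpi(n)=\prod_{p\mid n}\Big(1+\frac1p\Big),\qquad \Pi_B=\prod_{p\le B}\Big(1+\frac{\chi(p)}p\Big).
$$

**Previous results.** Heath-Brown [9] proved that $N(B)\ll_\varepsilon B^{2+\varepsilon}$. For diagonal forms with squarefree discriminant, Browning [2] obtained $N(B)\ll_\varepsilon B^{3/2+\varepsilon}+B^{2+\varepsilon}|\Delta|^{-1/6}$. Browning and Heath-Brown [3, Theorem 1.1], who write $\Delta_{\rm bad}$ for $D$, proved that

$$
N(B)\ll_\varepsilon \varpi(\Delta)D^{1/4+\varepsilon}\kappa^{5/8}\,\Pi_B\Big(B^{4/3}+\frac{B^2}{|\Delta|^{1/4}}\Big)\qquad\text{if }D\le B^{1/20}.\tag{1}
$$

Comtat [6] then proved their conjecture that $N(B)\ll B^2$, with an extra factor $\log B$ when $\Delta$ is a square. Variants of (1) for diagonal forms, which lose a factor $B^\varepsilon$, are due to Bonolis, Browning and Huang [1] and to Browning and Verzobio [4]. These later results do not imply (1), and I know of no proof of (1) other than the original.

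**Theorem 1.** *If $D\le B^{1/15}$, then for every $\varepsilon>0$,*

$$
N(B)\ll_\varepsilon \varpi(\Delta)D^{1/4+\varepsilon}\log(2\kappa)\,\Pi_B\Big(B^{4/3}+\kappa^{1/4}\frac{B^2}{|\Delta|^{1/4}}\Big).
$$

Since $\kappa^{1/4}\log(2\kappa)\ll\kappa^{5/8}$, this contains (1), including the case of square discriminant.

**What is new.** As in [2, 3], we cut the surface by $O(B^{4/3})$ planes, and as in [3] we average a divisor-like function over them. The proof is simpler in three ways.

1. On each plane, the zeros fall into a few classes within which $Q(x-x')$ is divisible by a large integer. The zeros in a class are therefore well spaced along the real conic. This replaces the ellipsoids, adapted lattice bases and determinant-method bound for conics in [3].
2. The same spacing lemma counts the lines on the surface, and very large coefficients are handled by the fact that five points determine a conic. This removes both uses of Walsh's theorem on curves from [3].
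3. The average follows from one pointwise inequality and one second-moment calculation. This replaces the four-case decomposition in [3]. The required densities, real and $p$-adic, are bounded by factoring a quadratic polynomial in one variable.

**Credit.** The spacing argument is in the spirit of the simplex lemma for quadrics of Kleinbock and de Saxcé [10]. The classes are a variant of the lattices in [8, 3]. Bounding the coefficients of a curve through many points goes back to [9]. Section 4 is a compact form of the method of Erdős [7] and Shiu [11], using Selberg's sieve and Rankin's trick; see [5] for general theorems of this kind. We assume no result from these papers. We use only textbook facts about lattices and quadratic forms, the bound $\tau(n)\ll_\varepsilon n^\varepsilon$ for the divisor function, and Mertens' estimates.

Implied constants depend at most on $\varepsilon$, whose value may change from line to line. We assume that $B$ is large, since the theorem is trivial for bounded $B$.

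## 2. Spacing on a real conic

If $x,x'$ are non-proportional zeros of a nonsingular ternary form $q$, then $q(x-x')\ne0$, since otherwise $q$ would vanish on their span. A lower bound for these values limits the number of zeros.

**Lemma 2.** *Let $q$ be a nonsingular quadratic form on a three-dimensional Euclidean space, with eigenvalues ordered so that $|\mu_1|\ge|\mu_2|\ge|\mu_3|$. Let $S$ be a set of zeros of $q$ of length at most $X$, with $|q(x-x')|\ge m>0$ for all distinct $x,x'\in S$. Then*

$$
\text{(a)}\quad \#S\ll 1+X\sqrt{|\mu_1|/m},\qquad\qquad
\text{(b)}\quad \#S\ll\big(1+X\sqrt{|\mu_3|/m}\,\big)\log\big(2|\mu_1/\mu_3|\big).
$$

*Proof.* We may assume that $q$ is indefinite. Take orthonormal coordinates that diagonalise $q$, and multiply the $i$th by $|\mu_i|^{1/2}$. This gives $q=\pm(U^2+V^2-Z^2)$. After swapping $U$ and $V$ if necessary, the coordinate belonging to $\mu_3$ is $V$ or $Z$. Each point of $S$ is then $Z(\cos\theta,\sin\theta,1)$, with

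$$
|Z|\le X|\mu_1|^{1/2},\qquad |Z\sin\theta|\le X|\mu_3|^{1/2}.
$$

Distinct points satisfy

$$
m\le|q(x-x')|=2|ZZ'|\big(1-\cos(\theta-\theta')\big)\le|ZZ'|(\theta-\theta')^2.\tag{2}
$$

Their angles are thus at least $X^{-1}\sqrt{m/|\mu_1|}$ apart, which proves (a).

For (b) it suffices, by symmetry, to treat $0\le\theta\le\pi/2$. Put $\eta=|\mu_3/\mu_1|^{1/2}$. Cover this range by $[0,\eta]$ and $O(\log(2/\eta))$ intervals $[2^j\eta,2^{j+1}\eta]$. If one of these intervals has length $t$, its points satisfy $|Z|\ll X|\mu_3|^{1/2}/t$. By (2), there are $O(1+X\sqrt{|\mu_3|/m})$ of them. ∎

## 3. Points on one plane

Put $C=\lceil(4B)^{1/3}\rceil$. If $x\in\mathbb Z^4$ and $|x|\le B$, then $c\cdot x$ takes at most $4BC+1<(C+1)^4$ values for $c\in\{0,\dots,C\}^4$. Two values coincide, so $c\cdot x=0$ for some primitive $c$ with $|c|\le C$. Hence

$$
N(B)\le\sum_{c\text{ primitive},\ |c|\le C}N_c,\tag{3}
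$$

where $N_c$ counts the points of $N(B)$ that lie in $c^\perp$.

Fix such a $c$. Let $G$ be the matrix of $Q$ in a basis of $\Lambda=\mathbb Z^4\cap c^\perp$. Let $\mu_1,\mu_2,\mu_3$ be the eigenvalues of $Q$ on $c^\perp$, with $H\ge|\mu_1|\ge|\mu_2|\ge|\mu_3|$. Define the dual form

$$
F(c)=c^T(\operatorname{adj}M)\,c .
$$

Extend the basis of $\Lambda$ to a basis of $\mathbb Z^4$ whose last coordinate function is $x\mapsto c\cdot x$. The matrix of $Q$ becomes $\begin{pmatrix}G&s\\ s^T&t\end{pmatrix}$. Computing its last cofactor and its determinant gives

$$
\det G=F(c),\qquad \Delta=t\det G-s^T(\operatorname{adj}G)\,s.\tag{4}
$$

In particular, the greatest common divisor of the $2\times2$ minors of $G$ divides $\Delta$. The same computation in an orthonormal basis gives

$$
\mu_1\mu_2\mu_3=F(c)/\|c\|^2,\qquad |\Delta|\le2H^2|\mu_1\mu_2|.\tag{5}
$$

Call a prime $p$ *inert* if it is odd and $\chi(p)=-1$.

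**Lemma 3.** *Suppose that $F(c)\neq0$.*

*(a) If $p\,\|\,F(c)$ for some inert $p$, then $Q$ has no primitive zero in $\Lambda$.*

*(b) There is an integer $m\ge\frac12|F(c)|\,(F(c),D^2)^{-2/3}$ and a partition of the zeros of $Q$ in $\Lambda$ into at most $\tau(|F(c)|)$ classes, such that $m\mid Q(x-x')$ whenever $x,x'$ are in the same class.*

*Proof.* (a) Over $\mathbb Z_p$ the form on $\Lambda$ is $a_1x_1^2+a_2x_2^2+pa_3x_3^2$, with units $a_i$. By (4), $\Delta$ is congruent to $-a_1a_2$ times a square modulo $p$. So $-a_1a_2$ is a non-residue. Any zero therefore has $p\mid x_1,x_2$, and then $p\mid x_3$.

(b) We start with an observation.

> $(*)$ If $\phi$ is a binary quadratic form over $\mathbb Z_p$, the solutions of $\phi\equiv0\pmod{p^j}$ form a union of at most $j+1$ subgroups of $\mathbb Z_p^2$.

If $\phi$ is reducible, then $\phi=l_1l_2$ over $\mathbb Z_p$, and we take the subgroups $\{p^i\mid l_1,\ p^{j-i}\mid l_2\}$ for $0\le i\le j$. Otherwise $\phi$ is a multiple of a norm form of a quadratic extension. The solutions then form a single group, by the ultrametric inequality.

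Now let $p^k\,\|\,F(c)$ with $k\ge1$. Let $p^\alpha\mid p^\beta\mid p^\gamma$ be the elementary divisors of $G$ over $\mathbb Z_p$. By (4),

$$
k-\gamma=\alpha+\beta\le\min\big(2k/3,\ v_p(\Delta)\big).\tag{6}
$$

The Smith normal form gives a basis of $\Lambda\otimes\mathbb Z_p$ whose last vector $e$ satisfies $Ge\equiv0\pmod{p^\gamma}$. In this basis $Q$ is congruent to a binary form modulo $p^\gamma$. By $(*)$, its zeros lie in at most $k+1$ subgroups on which $Q\equiv0\pmod{p^{j_p}}$, where $j_p=\gamma$.

For $p\nmid 2D$ the same holds with $j_p=k$. By (6), the only case to check is $(\alpha,\beta,\gamma)=(0,1,k-1)$. The form is then $a_1x_1^2+pa_2x_2^2+p^{k-1}a_3x_3^2$, with units $a_i$. The first two terms, when nonzero, have valuations of opposite parity. At a zero both are therefore divisible by $p^{k-1}$. By parity, the first is divisible by $p^k$ if $k$ is even, and the second is if $k$ is odd. This divisibility defines a subgroup. We intersect it with the subgroups obtained by applying $(*)$, with $j=k$, to the other two terms.

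For each $p\mid F(c)$, assign every zero to one of the subgroups containing it. Put two zeros in the same class if all their assignments agree, and take $m=\prod p^{j_p}$. By (6), $|F(c)|/m\le 2(F(c),D^2)^{2/3}$. ∎

Define $f(n)=0$ if $n=0$ or if $p\,\|\,n$ for some inert $p$. For all other integers $n$ put

$$
f(n)=\begin{cases}\tau(|n|)&\text{if }|n|\le B^{60},\\ 1&\text{if }|n|>B^{60}.\end{cases}
$$

For $F(c)\ne0$ put

$$
\ell(c)=\log\min\big(B,\ 2H^3\|c\|^2/|F(c)|\big).
$$

By (5), $\ell(c)\ge\log2$.

**Proposition 4.** *If $F(c)\ne0$, then*

$$
N_c\ll f(F(c))\,\ell(c)\Big(1+\frac{BH\,(F(c),D^2)^{1/3}}{\|c\|\,|\Delta|^{1/2}}\Big).
$$

*Proof.* By Lemma 3(a) we may assume that $f(F(c))\ge1$. We may then assume that $N_c\ge10$, so that the conic has five distinct projective points of height at most $B$.

We first show that this forces $G$ to be small. The vectors $c_ie_j-c_je_i$ span $c^\perp$, so $\Lambda$ has a basis of vectors of length $O(C)$. By Cramer's rule, any $x\in c^\perp$ has coordinates $O(C^2\|x\|)$ in this basis. Our five points thus have coordinates $O(B^{5/3})$.

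Five points on a nonsingular conic determine it. They therefore impose five independent linear conditions, with coefficients $O(B^{10/3})$, on the six entries of $G$. Hence $G$ is an integer multiple $nG_0$ of a primitive integer matrix with entries $O(B^{50/3})$. By (4) we have $n^2\mid\Delta$, so $|n|\le D^{1/2}$. The entries of $G$ are therefore $O(B^{17})$.

It follows that $|F(c)|\le B^{60}$, so $f(F(c))=\tau(|F(c)|)$. It also follows that $|\mu_1|\le\min(H,B^{19})$. Since $|\mu_1/\mu_3|\le|\mu_1|^3\|c\|^2/|F(c)|$ by (5), we get $\log(2|\mu_1/\mu_3|)\ll\ell(c)$.

Keep one zero from each pair $\pm x$ counted by $N_c$. Distinct zeros in one class of Lemma 3(b) then satisfy $|Q(x-x')|\ge m$. By (5),

$$
\frac{|\mu_3|}m=\frac{|F(c)|}{m\,\|c\|^2|\mu_1\mu_2|}\le\frac{4H^2(F(c),D^2)^{2/3}}{\|c\|^2|\Delta|}.
$$

Apply Lemma 2(b), with $X=2B$, to each class. ∎

## 4. Averaging over a cube

**Lemma 5.** *Work over $\mathbb R$ or $\mathbb Q_p$, with its usual absolute value. Let $T$ be the largest absolute value of an entry of $\operatorname{adj}M$. Then $T\gg|\Delta|^{3/4}$, and the set of $c$ in $[-1,1]^4$, respectively $\mathbb Z_p^4$, with $|F(c)|\le\lambda T$ has measure $O(\lambda^{1/2})$. The constants are absolute.*

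*Proof.* The first claim follows from $\det\operatorname{adj}M=\Delta^3$. One of the vectors $e=e_i$ or $e=e_i+e_j$ has $|F(e)|\gg T$. On each line parallel to $e$ we can factor $F(c+te)=F(e)(t-t_1)(t-t_2)$ over the algebraic closure. The condition forces $t$ to lie within $O(\lambda^{1/2})$ of $t_1$ or $t_2$. Now apply Fubini's theorem. ∎

Let $g(r)$ be the proportion of $c$ modulo $r$ with $r\mid F(c)$. This function is multiplicative. With $v=v_p(\Delta)$, Lemma 5 gives

$$
g(p^k)\ll\min\big(1,\ p^{(3v/4-k)/2}\big)\le p^{v/4-k/3}\qquad(k\ge0).\tag{7}
$$

For $p\nmid2D$ we also have

$$
g(p)=\frac1p+\chi(p)\frac{p-1}{p^3},\qquad g(p^2)\ll p^{-2}.\tag{8}
$$

If $p\nmid\Delta$, this is the standard count of zeros of a nonsingular quaternary form over $\mathbb F_p$, followed by Hensel's lemma. If $p\,\|\,\Delta$, diagonalising $M$ over $\mathbb Z_p$ gives $F=ac_4^2+pF_0(c_1,c_2,c_3)$, with $a$ a unit and $F_0$ nonsingular modulo $p$. Then $g(p)=p^{-1}$ and $g(p^2)=p^{-2}$. Note that (8) implies $\frac1{p+1}\le g(p)\le\frac12$.

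Put $Y=\lceil B^{1/6}\rceil$ and $z=B^{1/180}$. The hypothesis on $D$ gives $D^2z^6\le Y$. Let $\mathcal K$ be any integer translate of $\{1,\dots,Y\}^4$, and write $\mathbb E$ for the average over $c\in\mathcal K$.

**Lemma 6.** *Let $1<y\le z$ and $1\le r\le D^2z$. The proportion of $c\in\mathcal K$ for which $F(c)/r$ is an integer with no prime factor below $y$ is $O\big(g(r)\varpi(rD)/\log y\big)$.*

*Proof.* Let $d,d'$ run over the squarefree positive integers less than $y$ and coprime to $2rD$. Put

$$
\psi_d(c)=\prod_{p\mid d}\frac{g(p)-1_{p\mid F(c)}}{1-g(p)},\qquad w_d=\prod_{p\mid d}\frac{g(p)}{1-g(p)},\qquad J=\sum_dw_d\ge1 .
$$

Then $|\psi_d|\le1$ and $w_d\ge1/d$. In particular,

$$
\varpi(2rD)\,J\ge\sum_{n<y,\ n\text{ squarefree}}\frac1n\gg\log y .
$$

Each $c$ being counted has $\sum_d\psi_d(c)=J$. The proportion is therefore at most

$$
J^{-2}\sum_{d,d'}\mathbb E\big[1_{r\mid F}\,\psi_d\psi_{d'}\big].
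$$

Over a full period, $\psi_p$ has mean $0$ and mean square $w_p$. By the Chinese remainder theorem, $1_{r\mid F}\psi_d\psi_{d'}$ has mean $g(r)w_d1_{d=d'}$ modulo $rdd'$. Since $rdd'\le Yz^{-3}$, each residue class gets its expected share of $\mathcal K$ up to a factor $1+O(z^{-3})$. So the average over $\mathcal K$ differs from this mean by $O(g(r)z^{-3})$. There are at most $z^2$ pairs $d,d'$, so the proportion is $O(g(r)/J+g(r)/z)$, which suffices. ∎

**Proposition 7.** *We have $\ \mathbb E\big[f(F(c))\,(F(c),D^2)^{1/3}\big]\ll\varpi(\Delta)D^{1/4+\varepsilon}\,\Pi_B$.*

*Proof.* Define the absolute constant $A$ by $z^{A/2}=B^{60}$. For each integer $u$ with $1\le u\le2\log z/\log 2$, put

$$
y=z^{1/u},\qquad\delta=\min\big(A/\log y,\ 1/10\big).
$$

Let $\mathcal A_u$ be the set of positive integers that have no prime factor above $y^2$ and are not exactly divisible by any inert $p<y$.

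*A pointwise bound.* Suppose that $f(F(c))\ne0$, and put $h=(F(c),D^2)$. List the prime factors of $|F(c)|/h$ in increasing order, with multiplicity. Let $a$ be the longest initial product not exceeding $z$, and write $|F(c)|=hab$. Let $P$ be the least prime factor of $b$, with $P=\infty$ if $b=1$. Choose the least $u\ge1$ with $y=z^{1/u}\le P$.

If $u\ge2$, then $2\le P<z^{1/(u-1)}\le y^2$ and $aP>z$. So $u$ is in the stated range, $a$ has no prime factor above $y^2$, and $ay^2>z$. These three facts are trivial if $u=1$. An inert $p<y$ divides neither $h$ nor $b$, so $a\in\mathcal A_u$.

If $|F(c)|\le B^{60}$, we use the two bounds

$$
\tau(b)\le2^{\log b/\log y}\le b^{1/\log y},\qquad \tau(b)\ll b^{1/(10A)}.
$$

Together they give $\tau(b)\ll b^{\delta/A}\le z^{\delta/2}$, so $f(F(c))\ll\tau(h)\tau(a)z^{\delta/2}$. This last bound also holds when $|F(c)|>B^{60}$, since then $f(F(c))=1$. Finally $z^\delta\le(ay^2)^\delta\le e^{2A}a^\delta$. Thus in all cases

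$$
f(F(c))\ll\tau(h)\,\tau(a)\,a^{\delta}z^{-\delta/2}.
$$

Sum over $h,u,a$, using Lemma 6 with $r=ha$. The average in the proposition is

$$
\ll D^\varepsilon\sum_{h\mid D^2}h^{1/3}\sum_u\frac{z^{-\delta/2}}{\log y}\sum_{a\in\mathcal A_u}\tau(a)\varpi(a)a^\delta g(ha).\tag{9}
$$

*The sum over $a$.* This is an Euler product. By (7), its factor at a prime $p\mid2D$ is

$$
\ll\sum_{k\ge0}(k+1)p^{k/10}g\big(p^{k+v_p(h)}\big)\ll p^{v_p(\Delta)/4-v_p(h)/3}.
$$

Together these factors contribute $O(D^{1/4+\varepsilon}h^{-1/3})$.

For any other prime $p\le y^2$, (7) and (8) show that the powers $p^k$ with $k\ge2$ contribute

$$
\ll\sum_{k\ge2}(k+1)p^{k/10}\min\big(p^{-2},\,p^{1/4-k/3}\big)\ll p^{-5/4}.
$$

Also $p^\delta=1+O(\log p/\log y)$. So the factor at $p$ is

$$
1+\frac{2\cdot1_{p\in\mathcal A_u}}p+O\Big(\frac{\log p}{p\log y}+p^{-5/4}\Big).
$$

By Mertens' estimates, the error terms and the primes in $[y,y^2]$ contribute a bounded factor. For odd $p<y$ we have $2\cdot1_{p\in\mathcal A_u}=1+\chi(p)+1_{p\mid\Delta}$. This expression is nonnegative at every prime, so the product of the factors with $p\nmid2D$ is

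$$
\ll\exp\sum_{p\le B}\frac{1+\chi(p)+1_{p\mid\Delta}}p\ll\varpi(\Delta)\,\Pi_B\log B.
$$

*The sum over $u$.* By the definitions of $y$ and $\delta$,

$$
\sum_u\frac{z^{-\delta/2}}{\log y}\le\frac1{\log z}\sum_{u\le3\log z}u\big(e^{-Au/2}+z^{-1/20}\big)\ll\frac1{\log B}.
$$

There are $O(D^\varepsilon)$ values of $h$, so the proposition follows from (9). ∎

## 5. Proof of Theorem 1

### Planes with $F(c)\ne0$

By Proposition 4, these planes contribute to (3)

$$
\ll\Big(1+\frac{BH}{C|\Delta|^{1/2}}\Big)\sum_c\frac{C}{\|c\|}\,\ell(c)\,f(F(c))\,(F(c),D^2)^{1/3}.\tag{10}
$$

Put $R=(C/Y)^4\asymp C^2$. Cover the range of summation by $O(R)$ cubes $\mathcal K=Yn+\{1,\dots,Y\}^4$ with $n\in\mathbb Z^4$. Let $\rho_{\mathcal K}$ and $\ell_{\mathcal K}$ be the maxima of $C/\|c\|$ and $\ell(c)$ over those $c\in\mathcal K$ that occur in (10).

For the $O(1)$ cubes with $|n|\le1$ we have $\rho_{\mathcal K}\le C$. Hence

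$$
\sum_{\mathcal K}\rho_{\mathcal K}^2\ll C^2+\sum_{1<|n|\ll C/Y}\frac{C^2}{Y^2|n|^2}\ll R .
$$

Let $T$ be as in the real case of Lemma 5, so that $H^3\ll\kappa T$. If $\ell_{\mathcal K}>t$, then $|F(c)|\ll\kappa e^{-t}TC^2$ for some $c\in\mathcal K$. On the solid cube $Yn+[0,Y]^4$, the form $F$ varies by $O(TCY)$. By Lemma 5, rescaled to $[-2C,2C]^4$, there are $O\big(R(\kappa e^{-t}+Y/C)^{1/2}\big)$ such cubes. As $\ell_{\mathcal K}\le\log B$, we obtain

$$
\sum_{\mathcal K}\ell_{\mathcal K}^2\ll R\int_0^{\log B}t\,\min\big(1,\ (\kappa e^{-t})^{1/2}+B^{-1/12}\big)\,dt\ll R\log^2(2\kappa).
$$

The Cauchy–Schwarz inequality gives $Y^4\sum_{\mathcal K}\rho_{\mathcal K}\ell_{\mathcal K}\ll C^4\log(2\kappa)$. Applying Proposition 7 to each cube, we find that (10) is

$$
\ll\varpi(\Delta)D^{1/4+\varepsilon}\log(2\kappa)\,\Pi_B\Big(C^4+\frac{BC^3H}{|\Delta|^{1/2}}\Big).
$$

This is the required bound, because $C\asymp B^{1/3}$ and $H|\Delta|^{-1/2}=\kappa^{1/4}|\Delta|^{-1/4}$.

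### Planes with $F(c)=0$

Since $F$ is a nonzero quadratic polynomial, there are $O(C^3)=O(B)$ such planes. By (4), $G$ has rank $2$, so each section is a pair of lines. If these lines are not rational, their intersection is the only rational point. Such sections contribute $O(B)$ in total, which is acceptable because $\Pi_B\gg1/\log B$.

It remains to count the points on $O(B)$ rational lines in the surface. If such a line exists, then in a suitable rational basis the matrix of $Q$ has a zero $2\times2$ diagonal block. So $\Delta$ is a square and $Q$ has signature $(2,2)$. In this case $D=\Delta$ and $\varpi(\Delta)\Pi_B\gg\log B$. It therefore suffices to show that these lines contain $O(B^2\log B)$ of our points.

The integer vectors on a rational line $L$ form a lattice with a basis $x,x'$. Its covolume is $\|\xi_L\|$, where $\xi_L=x\wedge x'\in\mathbb Z^6$. The lattice has $O(1+B^2/\|\xi_L\|)$ primitive vectors of length at most $2B$. Indeed, if those in a half-plane are ordered by angle, consecutive ones span non-overlapping triangles of area at least $\|\xi_L\|/2$ in a disc of radius $2B$.

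Each $\xi_L$ is a zero of the Plücker form

$$
q(\xi)=\xi_{12}\xi_{34}-\xi_{13}\xi_{24}+\xi_{14}\xi_{23}.
$$

The vectors belonging to either ruling of the surface lie in a real three-dimensional space on which $q$ is nonsingular. To check this we may take $Q=x_1x_4-x_2x_3$, since a real change of variables only multiplies $q$ by a nonzero constant. One ruling then gives the vectors $(s,t,0,0)\wedge(0,0,s,t)$. They lie in the space $\xi_{12}=\xi_{34}=\xi_{14}-\xi_{23}=0$, where $q=\xi_{14}^2-\xi_{13}\xi_{24}$. The other ruling is symmetric.

For distinct rational lines $L,L'$ in one ruling, $q(\xi_L-\xi_{L'})$ is thus a nonzero integer. Lemma 2(a), with $m=1$ and $|\mu_1|\le1$, shows that $O(X)$ rational lines have $\|\xi_L\|\le X$, for any $X\ge1$. The $j$th smallest covolume is therefore $\gg j$, and our lines contribute

$$
\ll\sum_{1\le j\ll B}\Big(1+\frac{B^2}j\Big)\ll B^2\log B .
$$

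This completes the proof of Theorem 1. ∎
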